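\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\OO{{\mathcal O}}
\def\M{{\mathcal M}}
\def\Mb{\overline{\mathcal M}}
\def\N{{\mathcal N}}
\def\A{{\mathcal A}}
\def\K{{\mathcal K}}
\def\g{{\mathfrak g}}
\def\Sym{\operatorname{Sym}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title[On the span of partition functions]{On the span of partition functions of holomorphic vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The genus $g$ partition function of a holomorphic vertex operator algebra of central charge $2k$ is a Teichm\"uller modular form of weight $k$. For $g\leq 3$ these functions span all forms of large weight divisible by $4$. We prove that this fails for every $g\geq 12$: in every large weight their span has codimension at least a positive constant times $k^{3g-24}$. In particular, for $g\geq 12$ they never embed the normalized Satake compactification of the moduli space of curves.
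\end{abstract}

\maketitle

\section{Introduction}

The basis problem asks whether a space of modular forms is spanned by the generating series of suitable algebraic objects. For Siegel modular forms of level one the objects are the even unimodular lattices. Freitag proved that their theta series suffice when the degree $g$ is large with respect to the weight, cf.~\cite{Fr}. Later B\"ocherer proved that, for each fixed $g$, they suffice in all large weights divisible by $4$, cf.~\cite{Bo}.\smallskip

Doubly even self-dual codes give a smaller supply of forms. Runge showed that it is still sufficient for $g\leq 3$, cf.~\cite{Ru}, while Oura and Salvati Manni showed that it is not for $g\geq 4$, cf.~\cite{OS}.\smallskip

After codes and lattices come the holomorphic vertex operator algebras. Their generating series are the partition functions, which, as proposed by Friedan and Shenker \cite{FS}, live on the moduli space of curves. They were studied from the physical point of view in \cite{GV} and \cite{GKV}. Recently Carpi and Codogni proved that the genus $g$ partition function of such an algebra of central charge $2k$ is a Teichm\"uller modular form of weight $k$, cf.~\cite{CC}. Here $k$ is necessarily divisible by $4$.\smallskip

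The algebra attached to a lattice gives the pull-back of its theta series. For $g\leq 3$ all Teichm\"uller modular forms of even weight come from Siegel modular forms, cf.~\cite{Ic}, so that in large weight the basis problem is solved by B\"ocherer's theorem. In high genus there are forms that do not come from Siegel modular forms, cf.~\cite[\S 10.3]{CC}, and the question is whether the remaining algebras supply them. As far as we know, this has been open. A count of the algebras cannot decide it, since for fixed $g$ and large $k$ the lattices alone far outnumber the dimension of the space of forms.\smallskip

We shall prove that, for every $g\geq 12$ and all large $k$ divisible by $4$, the cokernel of the map
$$Z:\mathcal V_{2k}\to T_{g,k}$$
has dimension at least $c_g\,k^{3g-24}$, with $c_g>0$. Here $\mathcal V_{2k}$ is the vector space freely generated by the holomorphic vertex operator algebras of central charge $2k$, and $T_{g,k}$ is the space of Teichm\"uller modular forms of genus $g$ and weight $k$. Thus B\"ocherer's theorem has no analogue for vertex operator algebras. We do not decide the cases $4\leq g\leq 11$.\smallskip

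As in \cite{OS}, the obstruction is local and sits at a general product of Jacobians. We find a linear relation among Taylor coefficients of partition functions there, and then a cusp form that violates it. That such coefficients are invariants of the Lie algebra of currents was exploited in \cite{GV}. Two further ingredients have models in knot theory, where Vogel showed that Lie algebras do not give all weight systems \cite{Vo}. The Chevalley involution is used as in the discussion of invertibility in \cite{Ku}, and the equations of Section 4 are a variant of those that Mellor and Thurston solve by counting dimensions in \cite{MT}.

\section{Notation and Background}

We work over $\C$, and all weights $k$ are divisible by $4$. We denote by $\Mb_{g,n}$ the stack of stable pointed curves, by $\Delta$ its boundary, by $\lambda$ the determinant of the Hodge bundle and by $\psi_a$ the cotangent line at the point $a$. For standard facts about them we refer to \cite{ACG}. The spaces of Teichm\"uller modular forms and of cusp forms are
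$$T_{g,k}=H^0(\Mb_g,\lambda^k),\qquad S_{g,k}=H^0(\Mb_g,\lambda^k(-\Delta)).$$
A stratum of $\Mb_g$ is the locus of curves with a given weighted dual graph. A component of a curve is called rational or irrational according to its normalization. If $C$ is smooth of genus $h\geq 2$, we write $C[n]$ for the fibre of $\Mb_{h,n}\to\Mb_h$ over $C$. It is a smooth connected projective variety.\smallskip

Let $\A_g^*$ be the Satake compactification. The morphism
$$\pi:\Mb_g\to\A_g^*$$
sends a curve $C$ to the product of the Jacobians of the components of its normalization $C^\nu$, cf.~\cite{Na}. We fix a weight $d$ in which Siegel modular forms embed $\A_g^*$, so that $\pi^*\OO(1)=\lambda^d$.\smallskip

Let $\Gamma$ be the dual graph of $C$. Since $k$ is even and $\det H_1(\Gamma,\Z)$ has a generator unique up to sign, we have canonically
\begin{equation}\label{hodge}
\lambda^k|_C=\big(\det H^0(C^\nu,\omega)\big)^{\otimes k}.
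\end{equation}
Moreover $\OO(-\Delta)|_C$ is the tensor product of the cotangent lines at all branches of all nodes. If the nodes are smoothed by equations $\xi_e\eta_e=q_e$, then $\prod q_e$ corresponds to $\bigotimes(d\xi_e\otimes d\eta_e)$.\smallskip

A {\it multidifferential} on a product of curves is a section of $\omega\boxtimes\dots\boxtimes\omega$. Permutations of the variables act without signs. On three distinct points of $\PP^1$ we have the alternating, M\"obius invariant multidifferential
$$\epsilon=\frac{d\zeta_1\,d\zeta_2\,d\zeta_3}{(\zeta_1-\zeta_2)(\zeta_2-\zeta_3)(\zeta_3-\zeta_1)}.$$

A vertex operator algebra $V=\bigoplus_{n\geq0}V_n$ is {\it holomorphic} if it is of CFT type, self-dual, rational and $C_2$-cofinite, and $V$ is its only simple module. We normalize its invariant form by $(\mathbf 1,\mathbf 1)=1$. The space $\g=V_1$ consists of primary vectors. It is a Lie algebra under $[a,b]=a_{(0)}b$, and the form is nondegenerate and invariant on it. We need the following results.\smallskip

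(a) The Lie algebra $\g$ is reductive, cf.~\cite{DM}.

(b) On a connected smooth pointed curve, with $V$ attached to each point, the space of conformal blocks has dimension one, cf.~\cite{DGT}.

(c) The sewing of conformal blocks along finitely many pairs of points converges absolutely and locally uniformly for small parameters, and gives a conformal block, cf.~\cite{Gu}.\smallskip

Here sewing along $\xi\eta=q$ means inserting $\sum_v q^{|v|}\,v\otimes v'$ at the two points, where $v$ runs over a homogeneous basis of $V$, $|v|$ is its weight and $v'$ is the dual basis. By definition, conformal blocks are invariant under the diagonal action of $\g$.\smallskip

Sewing $g$ handles $(\zeta-w_j)(\zeta'-z_j)=q_j$ to $\PP^1$ gives the series
\begin{equation}\label{schottky}
\sum_{v_1,\dots,v_g}\Big(\mathbf 1,\prod_{j=1}^gY(v_j,w_j)Y(v_j',z_j)\,\mathbf 1\Big)\,q_1^{|v_1|}\cdots q_g^{|v_g|}.
\end{equation}
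If $V$ has central charge $2k$, then by \cite[Theorem 1.1]{CC} there is a form $Z_V\in T_{g,k}$ whose expansion is (\ref{schottky}), in a local trivialization of $\lambda$ that does not depend on $V$. This is the partition function. We have $Z_{V\otimes W}=Z_VZ_W$. We denote by $P_{g,k}\subset T_{g,k}$ the span of the $Z_V$, that is, the image of $Z$.\smallskip

We need the expansion at reducible curves too. Let $C_0$ be a stable curve with only rational components, and choose a rooted spanning tree of its dual graph. On each component of $C_0^\nu$ choose a coordinate $\zeta$ such that $\infty$ is the point leading towards the root. On the root itself, let $\infty$ be a nonspecial point. We use the local coordinates $\zeta-\zeta(a)$ at a finite point $a$ and $1/\zeta$ at $\infty$. Sewing the genus zero correlation functions along all nodes gives a holomorphic function $\Sigma_V$ of the positions of the points and of the $q_e$, equal to $1$ at $q=0$.

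\begin{lem}\label{expansion}
Near $C_0$ we have $Z_V=\Sigma_V\,\mu$, where $\mu$ is a local generator of $\lambda^k$ independent of $V$.
\end{lem}

\begin{proof}
We sum first over the edges of the tree, by means of
$$Y\Big(q^{L_0}\prod_j Y(v_j,\zeta_j)\mathbf 1,\,x\Big)=\prod_j Y(q^{L_0}v_j,\,x+q\zeta_j),$$
which holds inside correlation functions. The result is the series (\ref{schottky}) for the same sewn curve. Hence $Z_V\Sigma_W=Z_W\Sigma_V$ for any two algebras of central charge $2k$, first when the parameters outside the tree are very small, and then by analytic continuation. Let $W$ be the algebra of the lattice $E_8^{k/4}$. Its theta series has constant term $1$, so $Z_W(C_0)\neq0$, and we take $\mu=Z_W/\Sigma_W$.
\end{proof}

\section{The map $\rho$}

In this section we give the relation satisfied by partition functions. From now on $g\geq12$ and
$$(h_1,h_2,h_3)=(2,\,2,\,g-9).$$
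We fix a set of thirteen labels $I=I_1\sqcup I_2\sqcup I_3$, with $|I_1|=|I_2|=4$ and $|I_3|=5$. We split each $I_i$ as $I_i'\sqcup I_i''$, with $|I_i''|=2$. Let $G$ be the group of permutations of $I$ that preserve each of these six subsets, and put
$$\N=\M_{h_1,I_1}\times\M_{h_2,I_2}\times\M_{h_3,I_3}.$$

An {\it arrangement} is an ordering
$$\gamma=(u,v,w;\,z_1,z_1';\dots;z_5,z_5')$$
of $I$ such that, for each $j$, the labels $z_j$ and $z_j'$ lie in different sets $I_i$. Given a point $(C_1,C_2,C_3)$ of $\N$, we glue each $z_j$ to $z_j'$, and we glue $u,v,w$ to three points $\zeta_1,\zeta_2,\zeta_3$ of a $\PP^1$. The resulting curve $C(\gamma)$ is connected, because every $C_i$ meets another $C_j$. It has four components and eight nodes, so it is stable of genus $g$.\smallskip

The value at $C(\gamma)$ of $f\in S_{g,k}$, as a section of $\lambda^k(-\Delta)$, can be written
$$a_\gamma(f)\otimes\epsilon,\qquad a_\gamma(f)\in H^0\Big(\N,\ (\lambda\boxtimes\lambda\boxtimes\lambda)^k\otimes\bigotimes_{a\in I}\psi_a\Big).$$
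In other words, $a_\gamma(f)$ is the coefficient of $q_1\cdots q_8$ in the expansion of $f$. The line bundle on $\N$ does not depend on $\gamma$, so we can define
$$\rho_\gamma(f)=\sum_{\sigma\in G}a_{\sigma\gamma}(f),\qquad \rho=(\rho_\gamma)_\gamma .$$

The curves $C(\sigma\gamma)$, $\sigma\in G$, belong to one family over the connected projective variety $C_1[4]\times C_2[4]\times C_3[5]$, on which (\ref{hodge}) trivializes $\lambda^k$. Hence any Teichm\"uller modular form $f'$ takes the same value at all of them. In particular
\begin{equation}\label{linear}
\rho_\gamma(f'f)=f'(C(\gamma))\,\rho_\gamma(f).
\end{equation}

\begin{lem}\label{chevalley}
Let $\g$ be a reductive Lie algebra with a nondegenerate invariant symmetric form. There is a linear isometry $x\mapsto x^*$ such that $[x^*,y^*]=-[x,y]^*$ and
$$R(x^*,y^*)=R(x,y)$$
for every invariant polynomial $R$ on $\g\oplus\g$ which is homogeneous of degree two in $y$.
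\end{lem}

\begin{proof}
Let $\mathfrak t$ be a Cartan subalgebra and $\theta$ a Chevalley involution, acting as $-1$ on $\mathfrak t$. We put $x^*=-\theta(x)$. The centre and the simple ideals are mutually orthogonal, and on a simple ideal the form is a multiple of the Killing form. So $*$ is an isometry, and it changes the sign of the bracket. We choose root vectors with $e_\alpha^*=e_{-\alpha}$.

For $x\in\mathfrak t$, the quadratic form $R(x,\cdot)$ is invariant under $\mathfrak t$. Thus it is the sum of a quadratic form in the $\mathfrak t$-component of $y$ and of multiples of the products $y_\alpha y_{-\alpha}$. All these terms are fixed by $*$. Therefore the invariant polynomial $R(x^*,y^*)-R(x,y)$ vanishes on $\mathfrak t\times\g$. Since the conjugates of $\mathfrak t$ are dense in $\g$, it is zero.
\end{proof}

\begin{prop}\label{relation}
The map $\rho$ vanishes on $P_{g,k}\cap S_{g,k}$.
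\end{prop}

\begin{proof}
Let the finite sum $f=\sum\alpha_VZ_V$ be a cusp form. As $\N$ is irreducible, it is enough to prove $\rho(f)=0$ when each $C_i$ is close to a fixed irreducible rational nodal pointed curve. Then Lemma \ref{expansion} applies near each of the finitely many curves $C(\gamma)$.

We expand $\Sigma_V$ in the parameters $q_1,\dots,q_8$ of the nodes of $C(\gamma)$. By (c), summing over the other parameters produces a conformal block on each $C_i$. Its value on the vacuum vectors is close to $1$. We divide the block by this value and restrict it to vectors of weight one. After fixing tangent vectors at the marked points, we get a $\g$-invariant linear form
$$t_i:\g^{\otimes I_i}\to\C,\qquad \g=V_1.$$
By (b), and since $\g$ consists of primary vectors, $t_i$ depends neither on $\gamma$ nor on the local coordinates. We put $t_V=t_1\otimes t_2\otimes t_3$.

On $\PP^1$ the correlation function of $a,b,c\in\g$ is $([a,b],c)\,\epsilon$, up to a universal sign. We identify $\g$ with its dual. Let $\tau_\gamma\in\g^{\otimes I}$ be the product of the tensor $([a,b],c)$, placed at $u,v,w$, and of five copies of the invariant form, placed at the pairs $z_j,z_j'$. Then the coefficient of $q_1\cdots q_8$ in $\Sigma_V$ is $\pm t_V(\tau_\gamma)$ times the constant term.

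Since $f$ is a cusp form, $\sum\alpha_V\Sigma_V$ is divisible by $q_1\cdots q_8$. So only the value of $\mu$ at $C(\gamma)$ enters in $a_\gamma(f)$, and
$$a_\gamma(f)=\pm\sum_V\alpha_V\,Z_V(C(\gamma))\,t_V(\tau_\gamma).$$
We have seen that $Z_V(C(\sigma\gamma))=Z_V(C(\gamma))$. Hence
$$\rho_\gamma(f)=\pm\sum_V\alpha_V\,Z_V(C(\gamma))\,(\bar t_1\otimes\bar t_2\otimes\bar t_3)(\tau_\gamma),$$
where $\bar t_i$ is the sum of the transforms of $t_i$ under the permutations of $I_i'$ and of $I_i''$. Each $\bar t_i$ is the polarization of an invariant polynomial $R(x,y)$ of degree two in $y$, so it is fixed by $*$, by Lemma \ref{chevalley}. But $\tau_\gamma$ contains exactly one bracket, so $\tau_\gamma^*=-\tau_\gamma$. Therefore every term is zero.
\end{proof}

\section{The maps $\partial_i$}

We now construct the coefficients of a cusp form with $\rho(f)\neq0$. We fix smooth curves $C_i$ of genus $h_i$, and put $X=C_1\sqcup C_2\sqcup C_3$. Let $\chi_i$ be the function on $X$ equal to $1$ on $C_i$ and to $0$ elsewhere.\smallskip

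We call a holomorphic multidifferential $\phi(u,v,w;z_1,z_1';\dots;z_5,z_5')$ on $X^{13}$ {\it admissible} if it is alternating in $u,v,w$, and is unchanged when we permute the five pairs or exchange the two members of a pair. For such $\phi$ we set
$$(\partial_i\phi)(u;z_1,z_1';\dots;z_6,z_6')=\sum_{j=1}^6\big(\chi_i(z_j')-\chi_i(z_j)\big)\,\phi(u,z_j,z_j';\dots),$$
where the last dots stand for the five pairs other than the $j$-th. Since $\sum\chi_i=1$, we have
\begin{equation}\label{sum}
\partial_1+\partial_2+\partial_3=0.
\end{equation}
An arrangement $\gamma$ identifies $C_1^{I_1}\times C_2^{I_2}\times C_3^{I_3}$ with a component of $X^{13}$. We write $\phi(\gamma)$ for the pull-back of $\phi$.

\begin{prop}\label{phi}
There is an admissible $\phi$ such that

{\rm (i)} $\partial_i\phi=0$ for $i=1,2,3$;

{\rm (ii)} $\phi$ is fixed by the hyperelliptic involutions of $C_1$ and $C_2$;

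{\rm (iii)} $\sum_{\sigma\in G}\phi(\sigma\gamma)\neq0$ for some arrangement $\gamma$.
\end{prop}

\begin{proof}
We choose two-dimensional subspaces $U_i\subset H^0(C_i,\omega)$ and put
$$U=U_1\oplus U_2\oplus U_3,\qquad Q=\bigoplus_{i<j}U_i\otimes U_j\subset\Sym^2U.$$
The elements of $\Lambda^3U\otimes\Sym^5Q$ are the admissible elements of $U^{\otimes13}$ that vanish whenever some pair $z_j,z_j'$ lies on a single curve. This vanishing is preserved by $\partial_i$. So we have maps
$$\partial_i:\Lambda^3U\otimes\Sym^5Q\to U\otimes\Sym^6Q,$$
and they commute with $\GL(U_1)\times\GL(U_2)\times\GL(U_3)$. We compute on both sides the multiplicity of the irreducible representation
$$\Pi=(\det U_1)^2\otimes(\det U_2)^2\otimes\big((\det U_3)^2\otimes U_3\big).$$

Let $[n]$ be the $n$-th symmetric power of the standard representation of $\SL_2$. Then $\Pi$ is determined by its degrees $(4,4,5)$ and by its restriction $[0]\boxtimes[0]\boxtimes[1]$ to $\SL_2^3$. By Cauchy's formula, the summand
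$$Q_e=\Sym^{e_1}(U_1\otimes U_2)\otimes\Sym^{e_2}(U_1\otimes U_3)\otimes\Sym^{e_3}(U_2\otimes U_3)$$
of the symmetric algebra of $Q$ restricts to
$$\bigoplus_{a,b,c}\ ([a]\otimes[b])\boxtimes([a]\otimes[c])\boxtimes([b]\otimes[c]),$$
where $a,b,c\geq0$ and $e_1-a$, $e_2-b$, $e_3-c$ are even and nonnegative. For each summand $M$ of $\Lambda^3U$ or of $U$, there is exactly one $e$ such that $M\otimes Q_e$ has degrees $(4,4,5)$. The Clebsch--Gordan rule gives the following table, in which a triple $abc$ is listed once for each copy of $\Pi$ that it contributes.
$$
\begin{array}{c|c|l|c}
M&e&abc&\text{multiplicity}\\ \hline
U_1\otimes U_2\otimes U_3&(1,2,2)&100,\ 102,\ 120,\ 122,\ 122&5\\
\Lambda^2U_1\otimes U_2&(0,2,3)&001&1\\
\Lambda^2U_1\otimes U_3&(1,1,3)&111,\ 111&2\\
\Lambda^2U_3\otimes U_1&(2,1,2)&010,\ 212&2\\ \hline
U_1&(1,2,3)&101,\ 121&2\\
U_3&(2,2,2)&000,\ 222,\ 222&3
\end{array}
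$$
The remaining summands are obtained by exchanging $U_1$ and $U_2$. Thus $\Pi$ occurs $5+2(1+2+2)=15$ times in the source and $2+2+3=7$ times in the target. Since $15>2\cdot7$, some copy of $\Pi$ is killed by $\partial_1$ and $\partial_2$, and by (\ref{sum}) also by $\partial_3$.

We choose points $x_i,y_i\in C_i$, with tangent vectors, such that evaluation at them is a basis of $U_i^*$. Let $\xi_i,\eta_i$ be the dual basis. We take for $\phi$ a highest weight vector of our copy of $\Pi$. Then (i) holds, and (ii) holds because $\phi$ has degree four in $U_1$ and in $U_2$.

Every monomial of $\phi\in U^{\otimes13}$ contains $\xi_i$ exactly $|I_i'|$ times and $\eta_i$ exactly twice. We pick a monomial with nonzero coefficient, and an arrangement $\gamma$ which has the labels $I_i'$ in the positions of $\xi_i$ and the labels $I_i''$ in those of $\eta_i$. When all points of $I_i'$ are placed at $x_i$ and those of $I_i''$ at $y_i$, each $\phi(\sigma\gamma)$ takes the value of that coefficient. This proves (iii).
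\end{proof}

Condition (i) says that $\phi$ is a system of residues. To see this, we group the variables $z_a$ of $X^{14}$ into seven pairs $\{a,\bar a\}$.

\begin{lem}\label{residues}
There is a meromorphic multidifferential $s$ on $X^{14}$ which is locally a sum of terms, each holomorphic or with a simple pole along a single diagonal, and whose residue in the variable $z_a$ at $z_b$ is
$$r_{ab}=\phi(z_{\bar a},z_{\bar b},z_b;\dots)\quad\text{if }b\neq\bar a,\qquad r_{a\bar a}=0.$$
Here the dots stand for the five pairs not containing $a$ or $b$. We can take $s$ invariant under the permutations that preserve the pairing, and under the hyperelliptic involutions of $C_1$ and $C_2$.
\end{lem}

\begin{proof}
On the diagonal $z_a=z_b$ we have $r_{ba}=-r_{ab}$, as is required of residues in the two variables. We work on one component $\prod_aC_{i(a)}$ of $X^{14}$. Let $\K$ be the sheaf of holomorphic multidifferentials, and $\K'$ the sheaf of those with poles as in the statement. Taking residues identifies $\K'/\K$ with the direct sum of the sheaves of multidifferentials on the diagonals. So the obstruction to the existence of $s$ lies in
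$$H^1(\K)=\bigoplus_a\Big(H^1(C_{i(a)},\omega)\otimes\bigotimes_{c\neq a}H^0(C_{i(c)},\omega)\Big).$$
Its $a$-th component is found by restricting to a general curve on which only $z_a$ varies. It is therefore the sum of the $r_{ab}$ over all $b\neq a$ with $i(b)=i(a)$. This sum is $(\partial_{i(a)}\phi)(z_{\bar a};\dots)=0$. Hence $s$ exists. The residues are invariant under the finite group in the statement, so we may average $s$ over it.
\end{proof}

\section{The map $\pi$}

In this section we regard $s$ as a section on a fibre of $\pi$, and we extend it to a neighborhood of that fibre.\smallskip

Let $B\subset\A_g^*$ be the closure of the locus of products $JC_1\times JC_2\times JC_3$, with $C_i$ smooth of genus $h_i$. It is irreducible and
$$\dim B=\sum(3h_i-3)=3g-24.$$
Let $E=\pi^{-1}(B)$, with its reduced structure. We use Torelli's theorem and the uniqueness of the decomposition of a principally polarized abelian variety. They show that a curve lies in $E$ exactly when its irrational components can be divided into three groups of total geometric genus at most $h_1,h_2,h_3$. Thus $E$ is a union of strata.\smallskip

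Let $x=JC_1\times JC_2\times JC_3$ be a general point of $B$, and $F$ the fibre of $E\to B$ over $x$. Its points are the curves whose irrational components have normalizations $C_1,C_2,C_3$. The $C_i$ are pairwise non-isomorphic. Since $h_3\geq3$, the group of automorphisms of $X$ is generated by the hyperelliptic involutions of $C_1$ and $C_2$. This is where we need $g\geq12$.\smallskip

We replace each component $\prod C_i^{n_i}$ of $X^{14}$ by $\prod C_i[n_i]$, and keep only the components on which gluing the seven pairs gives connected curves. We get a smooth variety $\widehat X$ with a gluing map $\widehat X\to F$.

\begin{lem}\label{fibre}
The fibre $F$ is reduced. In suitable coordinates on the deformation space of any $C\in F$, it is a union of coordinate subspaces, each of which is the isomorphic image of a germ of $\widehat X$.
\end{lem}

\begin{proof}
Let $q_e$ be the smoothing parameters of the nodes of $C$. Locally $E$ is a union of subspaces $E_J=\{q_e=0,\ e\in J\}$. By generic smoothness, $B$ is smooth at $x$ and the stratum of $C$ is smooth over $B$ at $C$. Let $b_j$ be local coordinates of $B$ centred at $x$, extended to $\A_g^*$ and pulled back by $\pi$. They have independent differentials on $\{q=0\}$, so the $q_e$ and the $b_j$ are part of a system of coordinates. Hence $F$ is the reduced union of the subspaces $E_J\cap\{b=0\}$.

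Smoothing a set of nodes of $C$ gives a curve in $E$ exactly when it neither raises the total geometric genus nor merges two irrational components. A rational component can always be merged with a neighbor in this way. So the general curve of a maximal $E_J$ has three components, of geometric genera $h_i$, and seven nodes. The gluing map identifies such an $E_J$ with a germ of $\prod\Mb_{h_i,n_i}$, and the equations $b=0$ fix the curves $C_i$.
\end{proof}

\begin{prop}\label{section}
There is a section of $\OO(-\Delta)|_F$ whose value at every curve $C(\gamma)\in F$ is $\phi(\gamma)\otimes\epsilon$.
\end{prop}

\begin{proof}
Let $D_S\subset\widehat X$ be the boundary divisor along which the points of a set $S$ come together, $|S|\geq2$. If $\omega_a$ is the pull-back of $\omega$ from the $a$-th factor, then $\psi_a=\omega_a(\sum_{S\ni a}D_S)$. The pull-back of $\OO(-\Delta)$ to $\widehat X$ is therefore
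$$\Big(\bigotimes_a\psi_a\Big)\Big(-\sum_SD_S\Big)=\Big(\bigotimes_a\omega_a\Big)\Big(\sum_S(|S|-1)D_S\Big).$$
The diagonal $z_a=z_b$ pulls back to $\sum_{S\ni a,b}D_S$. Hence a multidifferential with at most a simple pole along this diagonal is a regular section of our bundle, and it vanishes on every $D_S$ with $S\neq\{a,b\}$. It follows that $s$ is a regular section. It vanishes on $D_S$ for $|S|\geq3$, and on the intersection of any two boundary divisors.

Consider a point lying only on $D_{\{a,b\}}$. We take a local coordinate $z$ with $z_b=0$ and $z_a=q$, and we put $\zeta=z/q$ and $\eta=1/\zeta$. The new node is smoothed by $z\eta=q$, and
$$\frac{dz_a\,dz_b}{z_a-z_b}=q\,d\zeta_a\,d\zeta_b.$$
At $q=0$ this corresponds to $dz\otimes d\zeta_a\,d\zeta_b\,d\eta$. The last three factors are the value of $\epsilon$ at $(1,0,\infty)$. So the value of $s$ is $r_{ab}\otimes\epsilon$. When $b\neq\bar a$, the points $1,0,\infty$ of the rational component are glued to $z_{\bar a},z_{\bar b},z_b$, in this order.

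We conclude that the value of $s$ at a point of $\widehat X$ depends only on the corresponding curve $C\in F$. If $C$ has no rational component, this follows from the invariance in Lemma \ref{residues}. If $C$ has just one rational component, which is smooth and is attached at three points $u,v,w$, the value is $\phi(u,v,w;\dots)\otimes\epsilon$. This does not depend on the order of the three points, as both factors are alternating. In all other cases the value is zero. These values are compatible with isomorphisms of curves, since $s$ and $\phi$ are invariant under the automorphisms of $X$.

Finally, a function on a union of coordinate subspaces is holomorphic as soon as it is holomorphic on each of them. Indeed, inclusion and exclusion with the coordinate projections extends it to the ambient space. By Lemma \ref{fibre} we get a holomorphic section on $F$, which is algebraic because $F$ is proper.
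\end{proof}

To extend this section we use the torsion-freeness theorem of Koll\'ar, Ambro and Fujino, in the following form, cf.~\cite[Theorem 6.3 (i)]{Fu}.

\begin{thm}\label{torsion}
Let $\varpi:Y\to A$ be a morphism of projective varieties with $Y$ smooth, and $D'$ a reduced simple normal crossing divisor on $Y$. Let $L'$ be a divisor such that $L'-(K_Y+D')$ is $\varpi$-semiample. Then every associated point of $R^j\varpi_*\OO(L')$ is the generic point of the image of $Y$, or of an irreducible component of an intersection of components of $D'$.
\end{thm}

\begin{prop}\label{extension}
For general $x\in B$, every section of $\OO(-\Delta)|_F$ extends to a section of $\OO(-\Delta)$ on $\pi^{-1}(\Omega)$, for some Zariski open neighborhood $\Omega$ of $x$ in $\A_g^*$.
\end{prop}

\begin{proof}
By generic base change for $E\to B$, the section extends to $E$ over a neighborhood of $x$. So it is enough to prove that
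\begin{equation}\label{onto}
\pi_*\OO(-\Delta)\to\pi_*\big(\OO(-\Delta)|_E\big)
\end{equation}
is a surjective map of sheaves.

By \cite{Lo} there is a finite flat cover $Y_0\to\Mb_g$ by a smooth projective variety, given locally by extracting roots of the $q_e$. We blow up the boundary strata of $Y_0$ in order of increasing dimension, and obtain $p:Y\to\Mb_g$. Now $D=p^{-1}(\Delta)_{\rm red}$ has simple normal crossings, and $K_Y+D=p^*(K_{\Mb_g}+\Delta)$. Since $E$ is a closed union of strata, $E_Y=p^{-1}(E)_{\rm red}$ is a union of components of $D$. We put
$$D'=D-E_Y,\qquad L=-p^*\Delta,\qquad \varpi=\pi\circ p.$$
From $K_{\Mb_g}=13\lambda-2\Delta$ we get
$$(L-E_Y)-(K_Y+D')\sim-13\,p^*\lambda.$$
A multiple of this class is pulled back from $\A_g^*$, so it is $\varpi$-semiample.

As $D$ has simple normal crossings, no irreducible component of an intersection of components of $D'$ is contained in $E_Y=\varpi^{-1}(B)$. By Theorem \ref{torsion}, the sheaf $R^1\varpi_*\OO(L-E_Y)$ has no nonzero subsheaf supported in $B$. Hence the connecting map from $\varpi_*(\OO(L)|_{E_Y})$ to it is zero, and
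$$\varpi_*\OO(L)\to\varpi_*\big(\OO(L)|_{E_Y}\big)$$
is surjective.

Given a local section of the right side of (\ref{onto}), we pull it back to $E_Y$ and extend it. The extension descends to $Y_0$, because $Y\to Y_0$ is proper and birational and $Y_0$ is smooth. We take its trace to $\Mb_g$ and divide by the degree of the cover. The value of the result at a point is a weighted mean of the values at the preimages. So on $E$ it agrees with the given section.
\end{proof}

\section{The map $Z$}

We can now answer the question of the introduction.

\begin{thm}\label{main}
Let $g\geq12$. There is $c_g>0$ such that, for all sufficiently large $k$ divisible by $4$,
$$\dim T_{g,k}-\dim P_{g,k}\ \geq\ \dim S_{g,k}-\dim(P_{g,k}\cap S_{g,k})\ \geq\ c_g\,k^{3g-24}.$$
In particular $Z:\mathcal V_{2k}\to T_{g,k}$ is not surjective.
\end{thm}

\begin{proof}
The first inequality is clear. By Proposition \ref{relation}, it remains to bound from below the rank of $\rho$ on $S_{g,k}$.

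Let $x\in B$ be general. By Proposition \ref{extension}, the section of Proposition \ref{section} extends to a section $\tilde s$ of $\OO(-\Delta)$ on $\pi^{-1}(\Omega)$. We choose a Siegel modular form $\varphi$, of weight divisible by $d$, which vanishes outside $\Omega$ but not at $x$. For large $n$ the product $f=\varphi^n\tilde s$ is a cusp form, say of weight $k_0$. At the points of $\N$ over $x$ we have
$$\rho_\gamma(f)=\varphi(x)^n\sum_{\sigma\in G}\phi(\sigma\gamma).$$
By Proposition \ref{phi} (iii), for some $\gamma$ the last sum is not identically zero, so it is nonzero at some configuration of distinct points. Thus $\rho_\gamma(f)\neq0$.

Let $\vartheta$ be the theta series of $E_8$, of weight $4$. It does not vanish identically on $B$, since $B$ contains the zero-dimensional cusp. We write $k=k_0+4r+md$ with $0\leq r<d/4$. The stack $\N$ is irreducible and dominates $B$. Hence, by (\ref{linear}), a Siegel modular form $\varphi'$ of weight $md$ satisfies $\rho_\gamma(\varphi'\vartheta^rf)=0$ only if it vanishes on $B$. So the rank of $\rho$ on $S_{g,k}$ is at least the value at $m$ of the Hilbert function of $B$. For large $m$ this is a polynomial of degree $3g-24$.
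\end{proof}

Let $\M_g^*=\operatorname{Proj}\bigoplus_kT_{g,k}$. This is the normalization of the closure of the Jacobian locus in $\A_g^*$. Whenever the linear system $P_{g,k}$ has no base points, it defines a morphism from $\M_g^*$ to a projective space.

\begin{cor}
When $g\geq12$, there is no central charge for which the partition functions of holomorphic vertex operator algebras define a closed embedding of $\M_g^*$.
\end{cor}

\begin{proof}
If $P_{g,k}$ defined an embedding, then $\Sym^mP_{g,k}\to T_{g,mk}$ would be surjective for all large $m$. Its image lies in $P_{g,mk}$, because $Z_VZ_W=Z_{V\otimes W}$. This contradicts Theorem \ref{main}.
\end{proof}

\end{document}
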